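\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Prin}{\operatorname{Prin}}

\begin{document}
\title{\bf Gauss-Manin System and Recursive Formulas\\ for an Arbitrary Smooth Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jinzenji proved recursive formulas that compute the structure constants of the quantum cohomology of a Fano projective hypersurface from those of the hypersurface of the same degree in one dimension higher. We extend them to every smooth hypersurface $Y$ of every smooth projective variety $X$, with no positivity assumption on $Y$, $-K_X$ or $-K_Y$. The general recursion consists of four explicit quadratic equations. It computes the constants of $Y$ in the classes $\beta$ with $Y\cdot\beta>0$, and those of $X$ in the classes with $Y\cdot\beta<0$, from the remaining ones. When $Y$ is nef we solve it in closed form, and the solution is Jinzenji's residue polynomial evaluated on non-commuting operators.
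\end{abstract}

\section{Introduction}

Let $M_N^k$ be a smooth hypersurface of degree $k$ in ${\bf P}^{N-1}$. Its quantum cohomology is governed by Givental's equation \cite{giv1}:
\begin{equation}
\Bigl((\partial_x)^{N-1}-ke^x(k\partial_x+k-1)\cdots(k\partial_x+1)\Bigr)w(x)=0.
\label{ode}
\end{equation}
Jinzenji \cite[Theorem 1]{jin} deduced from (\ref{ode}) that, for $N-k\geq2$, the structure constants $L_n^{N,k,d}$ of $M_N^k$ are explicit polynomials in those of $M_{N+1}^k$. The first non-trivial case, due to Collino and Jinzenji \cite{cj}, is
\[
L_n^{N,k,2}=\tfrac12\bigl(L_{n-1}^{N+1,k,2}+L_n^{N+1,k,2}\bigr)+L_n^{N+1,k,1}L_{n+N-k}^{N+1,k,1}.
\]
In degree $d$ the coefficients are encoded in a residue integral $Poly_d$. Since $M_N^k$ is a hyperplane section of $M_{N+1}^k$, one can ask for such formulas for any smooth hypersurface $Y$ of any smooth projective variety $X$. This paper gives them.

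We recall what is known. For projective hypersurfaces, the numbers produced by the recursion were later written as residue integrals and identified with intersection numbers on spaces of polynomial maps \cite{jin2,jin3}. For general $X$ and nef $Y$, the quantum Lefschetz theorem of Coates and Givental \cite{cg} relates descendant invariants. The structure constants then have to be extracted by a Birkhoff factorization, as in \cite{iri}. Without nefness, Wang \cite{wang} proved a mirror theorem for complete intersections in toric stacks, and You \cite{you} proved one for the relative invariants of a pair. For an arbitrary smooth hypersurface, Fan and Lee \cite{fl2} gave a localization algorithm, valid in genus $g$ for classes with $Y\cdot\beta>2g-2$. It expresses an ambient invariant of $Y$ through twisted descendant invariants of $X$, and of $Y$ in smaller classes, with varying numbers of marked points. To our knowledge, recursive formulas that close on the structure constants themselves have not been given for a general pair $(X,Y)$, even when $Y$ is ample.

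Our main result, Theorem 1, is such a recursion, and it has no hypothesis on $(X,Y)$. We place the two-point functions of $X$ and of $Y$ at the two ends of one infinite matrix, and show that neighbouring entries are related by quadratic equations. Theorem 2 solves these equations when $Y$ is nef. The solution is given by the same $Poly_d$ as in \cite{jin}, so that polynomial is universal. Both theorems hold for big quantum cohomology, and both compute the mirror map together with the structure constants. The theorem of \cite{jin} is a special case (Corollary 1).

The equation (\ref{ode}) is not available in this generality. We replace it by a relation between the Givental cones of $X$ and $Y$, which runs from $X$ to $Y$ in non-negative degrees and from $Y$ to $X$ in negative degrees. Its proof uses localization on the deformation to the normal cone, as in \cite{fl2}, and the pole recursion of Givental and Brown \cite{giv1,brown,fl1}. The relation yields a Gauss-Manin system of infinite rank whose connection operator factors in two ways. The recursion comes from these factorizations.

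Section 2 fixes the notation and states the theorems. Section 3 contains the proofs, first for an arbitrary hypersurface and then in the nef case, and ends with an example that has curves of both signs.

\section{Quantum Cohomology of a Hypersurface and its Ambient Space}

\subsection{Notation}

Let $X$ be a smooth complex projective variety and $i:Y\to X$ a smooth hypersurface. We write $H_X,H_Y$ for the even rational cohomology. The letter $\rho$ denotes the class of $Y$, and also multiplication by that class on $H_X$ or $H_Y$. Thus $i_*i^*=\rho$ and $i^*i_*=\rho$.

Let $G_0\subset H_2(X,\mathbb Z)$ be the monoid generated by the classes of rational curves, and put $G=G_0\times\mathbb N^r$. The second factor records the exponents of $r\geq0$ formal parameters. For a vector space $U$, let $U[[G]]$ be the space of series $f=\sum_{\gamma\in G}Q^\gamma f_\gamma$ with $f_\gamma\in U$. We call $f$ \emph{small} if its constant term is zero.

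The \emph{order} $|\gamma|$ is the degree of the curve class with respect to a fixed ample divisor, plus the sum of the exponents. The \emph{weight} is an additive function $d:G\to\mathbb Z$ with $d(\beta)=\rho\cdot\beta$ on $G_0$. The parameters may be given any weights, zero being the usual choice. We write $f_{[d]}$ for the part of $f$ of weight $d$.

For $Z=X$ or $Y$ and a small $\tau\in H_Z[[G]]$, define $W^Z(\tau)\in\mathrm{End}(H_Z)[[G]]$ by
\begin{equation}
\int_Z\bigl(W^Z(\tau)u\bigr)\,v=\sum_{\beta,n}\frac{Q^\beta}{n!}\langle u,v,\tau,\ldots,\tau\rangle^Z_{0,n+2,\beta}.
\end{equation}
Unstable terms are omitted, and curve classes of $Y$ are always recorded by their images in $X$. The string equation gives $W^Z(\tau)1=\tau$.

\begin{defi}
Put $W_d^Z=W^Z(\tau)_{[d]}$ and $A_d^Z=d\,W^Z_d$. The matrix entries of $A^Z_d$ are the structure constants of weight $d$.
\end{defi}

If $\tau$ has weight zero, then $\rho+\sum_dA_d^Z$ is quantum multiplication by $\rho$ at $\tau$.

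For $n\in\mathbb Z$ put $n^+=\max(n,0)$ and $n^-=\min(n,0)$. Let $V_n=H_X$ for $n\geq0$ and $V_n=H_Y$ for $n<0$. Define $a_n:V_{n-1}\to V_n$ and $b_n:V_n\to V_{n-1}$ by
\[
(a_n,b_n)=(1,\rho)\ \ (n>0),\qquad (a_0,b_0)=(i_*,i^*),\qquad (a_n,b_n)=(\rho,1)\ \ (n<0).
\]

\subsection{The Recursive Formulas}

\begin{defi}
A recursive array is a family of small series $K_{n,m}\in\mathrm{Hom}(V_m,V_n)[[G]]$ of weight $n-m$, indexed by $n,m\in\mathbb Z$, that satisfies the following equations. Here $K'_{n,m}=K_{n-1,m-1}$.

For $n,m\geq0$:
\begin{equation}
a_nK'_{n,m}=K_{n,m}a_m+\sum_{l<0}l\,K_{n,l}K'_{l,m}.\tag{R1}
\end{equation}

For $n,m\leq0$:
\begin{equation}
b_nK_{n,m}=K'_{n,m}b_m+\sum_{l>0}l\,K'_{n,l}K_{l,m}.\tag{R2}
\end{equation}

For $n>0>m$:
\begin{multline}
(n-m)K'_{n,m}=nK_{n,m}\rho-m\rho K_{n,m}\\
+\sum_l(nK_{n,l}-l^+K'_{n,l})(l^-K'_{l,m}-mK_{l,m}).\tag{R3}
\end{multline}

For $n<0<m$:
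\begin{multline}
(n-m)K_{n,m}=nK'_{n,m}\rho-m\rho K'_{n,m}\\
+\sum_l(nK'_{n,l}-l^-K_{n,l})(l^+K_{l,m}-mK'_{l,m}).\tag{R4}
\end{multline}
\end{defi}

In each sum only finitely many $l$ contribute to a given $Q^\gamma$. A limit of series will mean that every coefficient is eventually constant.

\begin{theorem}
Let $Y\subset X$ be any smooth hypersurface, and let $\sigma=\sum Q^\gamma\sigma_\gamma$ be small, with $\sigma_\gamma\in V_{d(\gamma)}$.

{\rm(i)} There is exactly one triple, consisting of small series $\tau_X\in H_X[[G]]$, $\tau_Y\in H_Y[[G]]$ and a recursive array $K$, such that $\tau_X$ agrees with $\sigma$ in weights $\geq0$, $\tau_Y$ agrees with $\sigma$ in weights $<0$, and for every $d\in\mathbb Z$
\begin{equation}
\lim_{m\to+\infty}K_{m+d,m}=W_d^X(\tau_X),\qquad
\lim_{m\to-\infty}K_{m+d,m}=W_d^Y(\tau_Y).
\label{lim}
\end{equation}

{\rm(ii)} The equations {\rm(R1)--(R4)} express
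\[
W^Y_d,\quad W^X_{-d}\quad(d>0)\qquad\text{and}\qquad W_0^Yi^*-i^*W_0^X
\]
as non-commutative series in $i^*$, $i_*$ and $W^X_e,W^Y_{-e}$ $(e>0)$. The coefficients are rational numbers independent of $X$, $Y$ and $\sigma$, and only finitely many terms contribute to each $Q^\gamma$.
\end{theorem}

The parts of $\tau_X$ and $\tau_Y$ that are not prescribed by $\sigma$ form the mirror map. They are obtained by applying the formulas of (ii) to the class $1$.

To state the closed form, we recall the polynomial of \cite{jin}. Put $u_0=x$, $u_d=y$ and $\Delta_j=2u_j-u_{j-1}-u_{j+1}$. Then
\begin{equation}
Poly_d(x,z_1,\ldots,z_{d-1},y)=\frac{d}{(2\pi\sqrt{-1})^{d-1}}\oint\prod_{j=1}^{d-1}\frac{u_j^2\,du_j}{\Delta_j\,(u_j-z_j)}.
\label{poly}
\end{equation}
We integrate over $|u_j|=r_j$, where $2r_j>r_{j-1}+r_{j+1}$ with $r_0=r_d=0$, and take $x,y,z_j$ close to $0$. The $j$-th circle then encloses both $z_j$ and $(u_{j-1}+u_{j+1})/2$, as required in \cite{jin}. The admissible radii form a convex set, so the choice does not matter.

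Given operators $A_1,A_2,\ldots$, define a linear map $\phi_d$ on polynomials by
\begin{equation}
\phi_d\bigl(x^{c_0}z_{j_1}^{c_1}\cdots z_{j_{l-1}}^{c_{l-1}}y^{c_l}\bigr)
=\rho^{c_0}A_{j_1}\rho^{c_1-1}A_{j_2-j_1}\cdots\rho^{c_{l-1}-1}A_{d-j_{l-1}}\rho^{c_l},
\label{phi}
\end{equation}
where $0=j_0<j_1<\cdots<j_l=d$ and $c_1,\ldots,c_{l-1}\geq1$.

\begin{theorem}
{\rm(i)} Suppose that all weights in $G$ are $\geq0$, as happens when $Y$ is nef and the parameters have weight zero. Let $\tau\in H_X[[G]]$ be small, and form $\phi_d$ with $A_e=A^X_e(\tau)$. Then for all $d\geq1$
\begin{equation}
A_d^Y(\tau_Y)=i^*\,\phi_d(Poly_d)\,i_*,\qquad
\tau_Y=i^*\Bigl(\tau_{[0]}+\sum_{e\geq1}\frac1e\,\phi_e(Poly_e)\rho\Bigr).
\label{closed}
\end{equation}
Moreover $W_0^Yi^*=i^*W_0^X$.

{\rm(ii)} Suppose that all weights in $G$ are $\leq0$. For the triple of Theorem 1, form $\phi_d$ with $A_e=A^Y_{-e}(\tau_Y)$. Then $A^X_{-d}(\tau_X)=i_*\,\phi_d(Poly_d)\,i^*$ for all $d\geq1$.
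\end{theorem}

In (i), take for $\tau$ the general element of $H_X$, with coordinates of weight zero. The bracket in (\ref{closed}) is then an invertible formal change of coordinates. So Theorem 2 gives all the genus zero primary invariants of $Y$ with ambient insertions, whether $Y$ is Fano, Calabi-Yau or of general type.

\section{Gauss-Manin System}

\subsection{Givental's Cones}

For $Z=X$ or $Y$ and a small $t\in H_Z[z][[G]]$, put
\begin{equation}
J_Z(t)=z+t(z)+\sum_{\beta,n}\frac{Q^\beta}{n!}\,
\mathrm{ev}_{1*}\Bigl(\frac{\prod_{j=2}^{n+1}\mathrm{ev}_j^*t(-\psi_j)}{z-\psi_1}\cap[\overline M_{0,n+1}(Z,\beta)]^{\rm vir}\Bigr).
\label{J}
\end{equation}
These series form Givental's cone $\cL_Z$, with the sign of $z$ reversed. We write $[\ \cdot\ ]_+$ for the part with non-negative powers of $z$. The polar part of $J_Z(t)_\gamma$ depends only on the $t_{\gamma'}$ with $|\gamma'|<|\gamma|$. We refer to this as \emph{triangularity}.

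The tangent space $T_f$ at $f=J_Z(t)$ consists of the derivatives of $J_Z$ at $t$ in the directions $H_Z[z][[G]]$. Let $\nabla$ be the operator that acts on terms of weight $d$ by $\rho+dz$. We use two known results.

\medskip
\noindent{\bf(G1)} (\cite{giv2}, \cite[Appendix B]{ccit}.) We have $f/z\in T_f$ and $T_f=M\cdot H_Z[z][[G]]$. Here
\[
M=1+W^Z(\tau)/z+O(z^{-2})
\]
is the fundamental solution of the quantum differential equation at a small point $\tau$, and $M-1$ is small. The coefficient $\tau_\gamma$ is $t_\gamma(0)$ plus a function of the coefficients of $t$ of lower order. The divisor equation gives the Gauss-Manin system $\nabla M=M(\rho+\sum_dA_d^Z)$. In particular $\nabla T_f\subset T_f$.

\medskip
\noindent{\bf(G2)} (Quantum Riemann-Roch; \cite{cg}, \cite[Section 4]{ccit}.) Let $L$ be a line bundle and let $c$ be the multiplicative class with $c(y)=(1\pm\mu y)^{-1}$, where $\mu$ is a parameter. Twist (\ref{J}) by inserting $c(L_{0,n+1,\beta})/\mathrm{ev}_1^*c(L)$, where $L_{0,n+1,\beta}$ is the index bundle of $L$. The resulting cone is $e^{-\Gamma(c_1(L))}\cL_Z$, for a series with $z\Gamma(y)\in\mu\,\Q[y,z][[\mu]]$ and $\Gamma(y)-\Gamma(y-z)=\log c(y)$.

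\medskip
The next argument is taken from \cite[Section 4]{ccit}.

\begin{lem}
Adjoin parameters $\mu,S$ of weight zero, and let $P\in\Q[y,z][[\mu,S]]$ vanish at $\mu=S=0$. Then $\exp(P(\nabla,z)/z)$ preserves $\cL_Z$.
\end{lem}
{\it proof)} By (G1), $P(\nabla,z)f/z\in T_f$ for every $f\in\cL_Z$. The equation $dt/ds=[P(\nabla,z)J_Z(t)/z]_+$ can be solved order by order in $\mu,S$ from any initial value, with coefficients polynomial in $s$. A tangent vector is determined by its non-negative part. Hence $f_s=J_Z(t(s))$ satisfies $df_s/ds=P(\nabla,z)f_s/z$, and $f_1=\exp(P(\nabla,z)/z)f_0$. Q.E.D.

\subsection{The Relation between the Two Cones}

For $p\leq q$ put $\Pi(p,q)=\prod_{j=p+1}^q(\rho+jz)$. Define maps $\xi_n$ and $\eta_n$ from $V_n[z^{\pm1}]$ to $H_X[z^{\pm1}]$ and $H_Y[z^{\pm1}]$ respectively by
\[
(\xi_n,\eta_n)=\bigl(1,\ \Pi(0,n)\,i^*\bigr)\quad(n\geq0),\qquad
(\xi_n,\eta_n)=\bigl(i_*\Pi(n,-1),\ 1\bigr)\quad(n<0).
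\]
Let $\cV_m$ be the space of series $v=\sum Q^\gamma v_\gamma$ with $v_\gamma\in V_{m+d(\gamma)}[z^{\pm1}]$. The terms with $m+d(\gamma)=n$ form the \emph{$n$-th component} of $v$. We define $\xi v$ and $\eta v$ by applying $\xi_n$ and $\eta_n$ to the $n$-th component and summing over $n$.

\begin{prop}
For every small $t\in\cV_0$ with $t=[t]_+$, there is exactly one $I\in\cV_0$ such that $[I]_+=z+t$, $\xi I\in\cL_X$ and $\eta I\in\cL_Y$.
\end{prop}

When all weights are $\geq0$ this is the theorem of \cite{cg}. The general case needs two lemmas.

Let $\cX$ be the blow-up of $X\times\mathbb A^1$ along $Y\times0$, with exceptional divisor $E$. Let $T=\mathbb C^*$ act on $\mathbb A^1$ with character $\lambda$, and put
\[
\chi=\lambda-\rho .
\]
The fixed locus has two parts. One is the proper transform of $X\times0$, a copy of $X$ whose normal bundle has class $\chi$. The other is a section of $E\to Y$, a copy of $Y$ whose normal bundle has Chern roots $\lambda$ and $-\chi$.

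By the blow-up formula, $H_T^{\rm even}(\cX)$ is spanned over $\Q[\lambda]$ by the pull-backs of classes $u\in H_X$ and the push-forwards from $E$ of classes $v\in H_Y$. Their restrictions to the fixed locus are $(u,i^*u)$ and $(i_*v,\lambda v)$. So restriction identifies $H_T^{\rm even}(\cX)$ with
\[
\cR=\{(u,v)\in H_X[\lambda]\oplus H_Y[\lambda]\ :\ v-i^*u\in\chi H_Y[\lambda]\}.
\]

We record a curve class $\alpha$ of $\cX$ by $Q^\beta S^k$, where $\beta$ is its image in $X$ and $k=-E\cdot\alpha$. Curves in the fixed copy of $X$ give $Q^\beta S^{-d(\beta)}$, curves in the fixed copy of $Y$ give $Q^\beta$, and a fibre of $E\to Y$ gives $S$. Our series are now indexed by the pairs $(\gamma,k)$ with $k\geq-C|\gamma|$, where $C>0$ is chosen so that $d(\gamma)\leq C|\gamma|$ on $G$. We say that $(\gamma',k')$ \emph{precedes} $(\gamma,k)$ if $|\gamma'|<|\gamma|$, or if $\gamma'=\gamma$ and $k'<k$. This relation is well-founded.

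Since $\cX$ is projective over $\mathbb A^1$, the evaluation maps are proper. Therefore (\ref{J}) defines an equivariant series $J_{\cX}({\bf t})$ for every small ${\bf t}$ with coefficients in $\cR[z]$, without inverting $\lambda$. For $m\geq1$ put
\[
\epsilon_m=\frac{\prod_{j=1}^{m-1}(\rho+j\chi/m)}{(-1)^m(m!)^2(\chi/m)^{2m}} .
\]

\begin{lem}
The restrictions $(F^X,F^Y)$ of $J_{\cX}({\bf t})$ to the fixed locus have the following properties.

{\rm(L1)} Their coefficients are rational functions of $z$ over $\Q(\lambda)$. The non-zero poles are among $-\lambda/m$ for $F^X$ and $\lambda/m$ for $F^Y$, and the principal parts there are
\begin{align}
\Prin_{z=\lambda/m}F^Y&=\frac{-\lambda\chi\,\epsilon_mS^m}{mz-\chi}\;i^*F^X\big|_{z=\chi/m},\label{poleY}\\
\Prin_{z=-\lambda/m}F^X&=i_*\Bigl(\frac{\chi\,\epsilon_mS^m}{mz+\chi}\;F^Y\big|_{z=-\chi/m}\Bigr).\label{poleX}
\end{align}

{\rm(L2)} Their expansions at $z=0$ lie on the cones of $X$ and $Y$ twisted by the inverse equivariant Euler classes of the normal bundles.

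{\rm(L3)} The expansion of the pair at $z=\infty$ has all its coefficients in $\cR$.
\end{lem}
{\it proof)} (L3) holds by construction. The rest is the standard form of virtual localization \cite{gp}; see \cite[Theorem 2]{brown} and \cite[Section 3]{fl1}. We compute the factors.

The complete irreducible invariant curves that are not pointwise fixed are the fibres of $E\to Y$. Suppose that the first marking of a fixed stable map is at an end of an $m$-fold cover of a fibre. Then $\psi_1=\chi/m$ if this end is on the copy of $Y$, and $\psi_1=-\chi/m$ if it is on the copy of $X$. The moving part of $H^0$ of the relative tangent bundle of $E\to Y$ has Chern roots $j\chi/m$ with $0<|j|\leq m$. The bundle $\mathcal O(E)$ has degree $-m$ on the cover and restricts to $\rho$ and $\lambda$ at the ends, so its $H^1$ has roots $\rho+j\chi/m$ with $0<j<m$. Together these give $\epsilon_m$.

Automorphisms of the cover give $1/m$. Restriction to the fixed locus gives the Euler class of the normal bundle, which is $-\lambda\chi$ or $\chi$. The sum over everything attached at the other end, including the unstable cases, is $i^*F^X$ or $F^Y$ evaluated at the class of the tangent line there. This yields the right sides of (\ref{poleY}) and (\ref{poleX}).

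In the remaining fixed maps, the first marking is on a component mapped into the fixed locus. Then $\psi_1$ is nilpotent, so these maps give the principal part at $z=0$. Their sum is the sum of twisted correlators whose input is ${\bf t}$ plus the terms just computed. This is (L2). Q.E.D.

\medskip
Put $[x]_n=\prod_{j=1}^n(x+jz)$ for $n\geq0$, and $1/[x]_n=\prod_{j=n+1}^0(x+jz)$ for $n<0$. To $f\in H_X[z^{\pm1}][[G]]$ and $g\in H_Y[z^{\pm1}][[G]]$ we attach a pair $F(f,g)=(F^X,F^Y)$. With $d=d(\gamma)$, its coefficients of $Q^\gamma S^k$ are
\begin{equation}
F^X_{\gamma,k}=\frac{\Pi(-k,d)\,f_\gamma}{(k+d)!\,z^{k+d}\,[\chi]_k}\ \ (k\geq-d),\qquad
F^Y_{\gamma,k}=\frac{\prod_{j=0}^{k-1}(\lambda-jz)\;g_\gamma}{k!\,z^k\,[-\chi]_{k+d}}\ \ (k\geq0),
\label{F}
\end{equation}
and zero for other $k$.

\begin{lem}
{\rm(i)} If $f\in\cL_X$ and $g\in\cL_Y$, then $F(f,g)$ satisfies {\rm(L2)}.

{\rm(ii)} For every $I\in\cV_0$, the pair $F(\xi I,\eta I)$ satisfies {\rm(L1)} and {\rm(L3)}.
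\end{lem}
{\it proof)} (i) Put $\mu=1/\lambda$ and
\[
\Phi(u,v)=\sum_{k\geq0}S^k\frac{u(u-z)\cdots(u-(k-1)z)}{k!\,z^k\,[v]_k}.
\]
With $\theta=zS\partial_S$ we have $\theta(v+\theta)\Phi=S(u-\theta)\Phi$. Hence the coefficients of $\theta\log\Phi=\sum_{k\geq1}p_kS^k$ satisfy
\[
(v+z)p_1=u,\qquad (v+kz)p_k=-p_{k-1}-\sum_{0<j<k}p_jp_{k-j}\quad(k\geq2).
\]
For $(u,v)=(y,\lambda-y)$ and for $(u,v)=(\lambda,y-\lambda)$, it follows that $p_k\in\Q[y,z][[\mu]]$. So Lemma 1 applies to $P=z\log\Phi=\sum p_kS^k/k$, and
\[
\tilde f=\Phi(\nabla,\lambda-\nabla)f\in\cL_X,\qquad \tilde g=\Phi(\lambda,\nabla-\lambda)g\in\cL_Y .
\]
Since $[x]_{n+n'}=[x]_n[x+nz]_{n'}$, the definition (\ref{F}) reads
\[
F^X=\sum_\gamma Q^\gamma S^{-d(\gamma)}\frac{\tilde f_\gamma}{[\chi]_{-d(\gamma)}},\qquad
F^Y=\sum_\gamma Q^\gamma\frac{\tilde g_\gamma}{[-\chi]_{d(\gamma)}}.
\]

Use (G2) with $c_1(L)=-\rho$ and $c(y)=(1+\mu y)^{-1}$. By Lemma 1, the series
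\[
e^{-\Gamma(-\rho)}e^{\Gamma(-\nabla)}\tilde f=\sum_\gamma Q^\gamma\lambda^{-d(\gamma)}\frac{\tilde f_\gamma}{[\chi]_{-d(\gamma)}}
\]
lies on the $c$-twisted cone. In class $\beta$ the index bundle has rank $1-d(\beta)$, so the inverse Euler twist is $\lambda^{d(\beta)}$ times the $c$-twist. The substitution $Q^\gamma\mapsto(\lambda/S)^{d(\gamma)}Q^\gamma$ therefore proves (L2) for $F^X$. Here we use that the expansions of $1/(\chi+jz)$ in $\mu$ and in $z$ coincide.

For $F^Y$ we argue in the same way, with $c_1(L)=\rho$, $c(y)=(1-\mu y)^{-1}$ and $Q^\gamma\mapsto(-\lambda)^{-d(\gamma)}Q^\gamma$. The trivial summand of the normal bundle has no effect in genus zero.

(ii) Put $f=\xi I$ and $g=\eta I$. The definitions of $\xi_d$ and $\eta_d$, with $i_*i^*=\rho$ and $i^*i_*=\rho$, give for either sign of $d=d(\gamma)$
\begin{align}
\Pi(p,m)\,g_\gamma&=\Pi(0,m)\,\Pi(p,d)\,i^*f_\gamma &&(m\geq0,\ p\leq\min(d,m)),\label{id1}\\
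\Pi(p,d)\,f_\gamma&=i_*\Pi(p,-1)\,g_\gamma &&(p\leq\min(d,-1)).\label{id2}
\end{align}

The expansions of (\ref{F}) at $z=\infty$ have coefficients polynomial in $\lambda$. Set $\chi=0$. Then $F^Y_{\gamma,k}$ and $i^*F^X_{\gamma,k}$ both vanish unless $k\geq0$ and $k+d\geq0$. In that range they are $\Pi(-k,0)g_\gamma$ and $\Pi(-k,d)i^*f_\gamma$, divided by $k!(k+d)!z^{2k+d}$. So (L3) follows from (\ref{id1}) with $m=0$.

The non-zero poles of (\ref{F}) come from factors $mz\mp\chi$, each of which occurs at most once. To check (\ref{poleY}) we compare $(mz-\chi)F^Y_{\gamma,k}$ with $-\lambda\chi\epsilon_m\,i^*F^X_{\gamma,k-m}$ at $z=\chi/m$, where $\lambda=\rho+mz$. Both vanish unless $k\geq0$ and $k+d\geq m$. In that range they are
\[
\frac{(-1)^{m-1}}{(m-1)!\,k!\,(k+d-m)!\,z^{2k+d-1}}
\]
times the two sides of (\ref{id1}) with $p=m-k$.

To check (\ref{poleX}) we compare $(mz+\chi)F^X_{\gamma,k}$ with $i_*(\chi\epsilon_mF^Y_{\gamma,k-m})$ at $z=-\chi/m$. Both vanish unless $k\geq m$ and $k+d\geq0$. In that range they are
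\[
\frac{(-1)^{m-1}}{(m-1)!\,(k-m)!\,(k+d)!\,z^{2k+d-1}}
\]
times the two sides of (\ref{id2}) with $p=-k$. Q.E.D.

\medskip
\noindent{\bf Proof of Proposition 1)}
We construct $f\in\cL_X$, $g\in\cL_Y$ and $I$ by induction on the order. All three have constant term $z$. Let $\gamma\neq0$ and $d=d(\gamma)$. By triangularity, the polar parts of $f_\gamma$ and $g_\gamma$ are already determined. We set
\begin{align*}
[f_\gamma]_+&=t_\gamma,& I_\gamma&=f_\gamma,& [g_\gamma]_+&=[\eta_dI_\gamma]_+&&\text{if }d\geq0,\\
[g_\gamma]_+&=t_\gamma,& I_\gamma&=g_\gamma,& [f_\gamma]_+&=[\xi_dI_\gamma]_+&&\text{if }d<0.
\end{align*}
These choices are forced, which proves uniqueness. Put $\delta_\gamma=g_\gamma-\eta_dI_\gamma$ in the first case and $\delta_\gamma=f_\gamma-\xi_dI_\gamma$ in the second. It contains only negative powers of $z$, and we must show that it vanishes.

Suppose that $\delta_\gamma\neq0$, with $|\gamma|$ minimal, and put $k_0=\max(0,-d)$. By (\ref{F}), the pairs $F=F(f,g)$ and $\bar F=F(\xi I,\eta I)$ agree at all indices preceding $(\gamma,k_0)$. By Lemma 3(ii), the polynomial part of $\bar F$ at $z=\infty$ is $z+{\bf t}$, where ${\bf t}$ is small with coefficients in $\cR[z]$. Let $\bJ$ be the restriction of $J_{\cX}({\bf t})$ to the fixed locus.

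If $\bJ=F=\bar F$ at all indices preceding a given one, then at the given index
\begin{equation}
\bJ-\bar F=\Prin_{z=0}(F-\bar F).
\label{diff}
\end{equation}
Indeed, $\bJ$ and $\bar F$ have the same polynomial part. They have the same principal parts at the non-zero poles by (L1). Finally, $\bJ$ and $F$ have the same principal part at $0$, by (L2) and the triangularity of the twisted cones.

By induction, $\bJ=F=\bar F$ at all indices preceding $(\gamma,k_0)$. At $(\gamma,k_0)$, the right side of (\ref{diff}) is
\[
\Bigl(0,\ \Prin_{z=0}\frac{\delta_\gamma}{[-\chi]_d}\Bigr)\quad(d\geq0),\qquad
\Bigl(\Prin_{z=0}\frac{\delta_\gamma}{[\chi]_{-d}},\ 0\Bigr)\quad(d<0).
\]
The left side has coefficients in $\cR$ by (L3). Let $v\neq0$ be the coefficient of the lowest power of $z$ in $\delta_\gamma$. Then $(0,(-\chi)^{-d}v)\in\cR$ in the first case, and $(\chi^{d}v,0)\in\cR$ in the second. In both cases $v$ is divisible, as a polynomial in $\lambda$, by a positive power of $\chi$. This is impossible, because $\chi$ is monic in $\lambda$ and $v$ is a non-zero constant. Q.E.D.

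\subsection{General Case}

Let $I$ be as in Proposition 1. Let $T_X,T_Y$ be the tangent spaces at $\xi I,\eta I$, and let $M_X,M_Y,\tau_X,\tau_Y$ be the corresponding data of (G1). Put
\[
\cN_m=\{v\in\cV_m\ :\ \xi v\in T_X,\ \eta v\in T_Y\}.
\]
This space is stable under $z$, and multiplication by a scalar series of weight $l-m$ sends $\cN_l$ to $\cN_m$.

\begin{lem}
The map $v\mapsto[v]_+$ is a bijection from $\cN_m$ to $[\cV_m]_+$.
\end{lem}
{\it proof)} Let $p\in[\cV_m]_+$. Adjoin a parameter $\varepsilon$ of weight $m$ and apply Proposition 1 to $t+\varepsilon p$. The coefficient of $\varepsilon$ in the solution lies in $\cN_m$ and has non-negative part $p$.

Now let $v\in\cN_m$ be non-zero, and let $v_\gamma$ be a non-zero coefficient of least order. By (G1), $(\xi v)_\gamma$ and $(\eta v)_\gamma$ are polynomials in $z$. One of them is $v_\gamma$, so $[v]_+\neq0$. Q.E.D.

\medskip
For $u\in V_m$, let $\Psi_{n,m}u$ be the $n$-th component of the element of $\cN_m$ with non-negative part $u$. This defines a $\mathbb Z\times\mathbb Z$ matrix
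\[
\Psi=1+K/z+K^{(2)}/z^2+\cdots .
\]
Its $(n,m)$ entry has weight $n-m$, and $\Psi-1$ is small.

Let $\ba$ and $\bb$ be the matrices whose only non-zero entries are
\[
\ba_{n,n-1}=a_n+n^-z,\qquad \bb_{n-1,n}=b_n+n^+z .
\]
Both products are diagonal, with $(\ba\bb)_{n,n}=(\bb\ba)_{n-1,n-1}=\rho+nz$. Put $\hat\ba=\ba+[\partial_z\ba,K]$ and $\hat\bb=\bb+[\partial_z\bb,K]$. Explicitly,
\begin{equation}
\begin{aligned}
\hat\ba_{n,m-1}&=\delta_{nm}(a_n+n^-z)+n^-K'_{n,m}-m^-K_{n,m},\\
\hat\bb_{n-1,m}&=\delta_{nm}(b_n+n^+z)+n^+K_{n,m}-m^+K'_{n,m}.
\end{aligned}
\label{hat}
\end{equation}

\begin{prop}
We have
\begin{equation}
\ba\Psi=\Psi\hat\ba,\qquad \bb\Psi=\Psi\hat\bb .
\label{gm}
\end{equation}
The matrix $K$ is a recursive array and satisfies {\rm(\ref{lim})}.
\end{prop}

We regard (\ref{gm}) as the Gauss-Manin system of the pair $(X,Y)$.

\medskip
\noindent{\it proof)} The definitions give, for every $n$,
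\begin{align*}
\xi_n\ba_{n,n-1}&=\xi_{n-1},&\eta_n\ba_{n,n-1}&=(\rho+nz)\eta_{n-1},\\
\eta_{n-1}\bb_{n-1,n}&=\eta_n,&\xi_{n-1}\bb_{n-1,n}&=(\rho+nz)\xi_n .
\end{align*}
Thus $\xi\ba=\xi$ and $\eta\ba=(\nabla+mz)\eta$ on $\cV_{m-1}$, while $\eta\bb=\eta$ and $\xi\bb=(\nabla+mz)\xi$ on $\cV_m$. Since $\nabla$ preserves $T_X$ and $T_Y$, we get $\ba\cN_{m-1}\subset\cN_m$ and $\bb\cN_m\subset\cN_{m-1}$.

It follows that the $(m-1)$-th columns of $\ba\Psi$ and $\Psi\hat\ba$ both take values in $\cN_m$. The two matrices have the same non-negative part, namely $\ba+(\partial_z\ba)K$. By Lemma 4 they are equal. The same argument applies to $\bb$.

The coefficient of $1/z$ in the $(n,m-1)$ entry of the first equation of (\ref{gm}) is
\[
a_nK'_{n,m}+n^-K^{(2)}_{n-1,m-1}=K_{n,m}a_m+m^-K^{(2)}_{n,m}+\sum_lK_{n,l}(l^-K'_{l,m}-m^-K_{l,m}).
\]
For $n,m\geq0$ this is (R1). In the same way, the $(n-1,m)$ entry of the second equation gives (R2) for $n,m\leq0$.

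Next, $\hat\bb\hat\ba=\Psi^{-1}\bb\ba\Psi$ and $\hat\ba\hat\bb=\Psi^{-1}\ba\bb\Psi$. Taking the coefficient of $z^0$, we find for $n\neq m$
\[
(\hat\bb\hat\ba)_{n-1,m-1}\big|_{z=0}=(n-m)K'_{n,m},\qquad
(\hat\ba\hat\bb)_{n,m}\big|_{z=0}=(n-m)K_{n,m}.
\]
By (\ref{hat}), the first identity is (R3) when $n>0>m$, and the second is (R4) when $n<0<m$.

Finally, fix a bound on the order and work up to that order. For large $m$ all the indices $m+d(\gamma)$ are non-negative, so $\xi$ is the identity on $\cV_m$. Then $\sum_n\Psi_{n,m}u$ is the element of $T_X$ with non-negative part $u$, which is $M_Xu$. Its coefficient of $1/z$ gives the first limit in (\ref{lim}). The second follows in the same way from $\eta$. Q.E.D.

\medskip
\noindent{\bf Proof of Theorem 1)}
We begin with existence. Take $t$ independent of $z$. By (G1) and the construction of $I$, the coefficient $(\tau_X)_\gamma$ for $d(\gamma)\geq0$, and $(\tau_Y)_\gamma$ for $d(\gamma)<0$, equals $t_\gamma$ plus a function of the coefficients of $t$ of lower order. So we can choose $t$ inductively to make these coefficients equal to $\sigma_\gamma$. Proposition 2 then supplies $K$.

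To prove (ii), we solve the equations along each diagonal $n-m=d$.
\begin{itemize}
\item Let $d>0$. We use (R1) for $m\geq0$, (R3) for $-d<m<0$ and (R2) for $m\leq-d$. Each gives $K'_{n,m}$ as a linear expression in $K_{n,m}$ plus quadratic terms. We start from $W^X_d$ at $m=+\infty$ and arrive at $W_d^Y$.
\item Let $d<0$. We use (R2) for $m\leq0$, (R4) for $0<m<-d$ and (R1) for $m\geq-d$. Each gives $K_{n,m}$ as a linear expression in $K'_{n,m}$ plus quadratic terms. We start from $W^Y_d$ and arrive at $W_d^X$.
\item Let $d=0$. For $n\neq0$, (R1) and (R2) give $K_{n,n}-K'_{n,n}$ as a sum of quadratic terms. This determines $K_{0,0}-W^X_0$ and $K_{-1,-1}-W_0^Y$. Then (R2) for $n=m=0$ gives $W_0^Yi^*-i^*W_0^X$.
\end{itemize}
Diagonal entries enter the quadratic terms only through the differences $K_{l,l}-K'_{l,l}$ with $l\neq0$, so $W_0^X$ and $W_0^Y$ are never needed. On each diagonal, the linear part is the identity at all but finitely many steps. A product of two entries with prescribed weights occurs in only finitely many equations.

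Induction on the number of factors $W$ therefore produces universal series, in which each sequence of factors $W^X_e,W^Y_{-e}$ occurs in finitely many terms. The factors $W$ are small, and $\gamma$ has finitely many decompositions into non-zero elements of $G$. So only finitely many terms contribute to $Q^\gamma$. This proves (ii) for any triple as in (i).

For uniqueness, suppose that two triples agree in orders less than $|\gamma|$. If $d(\gamma)\geq0$, they have the same $(\tau_X)_\gamma=\sigma_\gamma$, and hence the same $W^X(\tau_X)_\gamma$. By (ii) they have the same $(\tau_Y)_\gamma=W^Y(\tau_Y)_\gamma\,i^*1$, and hence the same $W^Y(\tau_Y)_\gamma$. The procedure above then gives the same coefficient of $Q^\gamma$ in $K$. If $d(\gamma)<0$ we exchange the roles of $X$ and $Y$. Q.E.D.

\subsection{Nef Case}

\noindent{\bf Proof of Theorem 2)}
(i) Apply Theorem 1 with $\sigma=\tau$. Then $\tau_X=\tau$, and $K_{n,m}=0$ for $n<m$. So the sums in (R1) and (R2) vanish, and these equations give
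\begin{gather*}
K_{n,m}=W^X_{n-m}\ \ (n\geq m\geq0),\qquad K_{n,m}=W^Y_{n-m}\ \ (0>n\geq m),\\
W_0^Yi^*=i^*W_0^X .
\end{gather*}
Put $B_{d,n}=K_{n,n-d}$ for $0\leq n<d$. Then (R1) at $(d,0)$ and (R2) at $(0,-d)$ read
\begin{equation}
B_{d,d-1}=W_d^Xi_*,\qquad W^Y_d=i^*B_{d,0}.
\label{ends}
\end{equation}
For $0<n<d$, equation (R3) with $l=n-j$ becomes
\begin{multline}
d\,B_{d,n-1}=(d-n)\rho B_{d,n}+nB_{d,n}\rho+\sum_{0<j\leq n}j(d-n)\,W_j^XB_{d-j,n-j}\\
+\sum_{n<j<d}n(d-j)\,B_{j,n}\,i^*B_{d-j,0}.
\label{B}
\end{multline}

With the contour of (\ref{poly}), define
\[
P_{d,n}=\frac1{(2\pi\sqrt{-1})^{d-1}}\oint u_{n+1}\cdots u_{d-1}\prod_{j=1}^{d-1}\frac{u_j\,du_j}{\Delta_j\,(u_j-z_j)}\qquad(0\leq n<d).
\]
Thus $Poly_d=dP_{d,0}$. The function $P_{d,n}$ is holomorphic near the origin and homogeneous of degree $d-1-n$, so it is a polynomial. We claim that
\begin{equation}
B_{d,n}=\phi_d(P_{d,n})\,i_* .
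\label{claim}
\end{equation}

The polynomial $P_{d,d-1}$ is constant, and we evaluate it at $x=y=z_j=0$. Integrate over $u_1,u_2,\ldots$ in turn. At the $j$-th step the only pole inside the circle is $u_j=\frac j{j+1}u_{j+1}$, and it contributes the factor $\frac j{j+1}$. Hence $P_{d,d-1}=1/d$ and $\phi_d(P_{d,d-1})=W_d^X$. By (\ref{ends}), this proves (\ref{claim}) for $n=d-1$.

The integrand of $P_{d,n-1}$ is $u_n$ times that of $P_{d,n}$. We insert the identity
\[
d\,u_n=(d-n)x+ny+\sum_{0<j\leq n}j(d-n)\Delta_j+\sum_{n<j<d}n(d-j)\Delta_j .
\]
In the $j$-th term, $\Delta_j$ cancels against the denominator. The factors $\Delta_{j\pm1}$ do not vanish for $|u_j|\leq r_j$, so the only remaining pole in $u_j$ is $u_j=z_j$. After we take this residue, the integral splits into the variables to the left and to the right of $j$. We obtain
\begin{multline}
d\,P_{d,n-1}=\bigl((d-n)x+ny\bigr)P_{d,n}+\sum_{0<j\leq n}j(d-n)\,P_{j,j-1}\,z_j\,P_{d-j,n-j}\\
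+\sum_{n<j<d}n(d-j)\,P_{j,n}\,z_j^2\,P_{d-j,0}.
\label{P}
\end{multline}
In each product, the left factor has arguments $(x,z_1,\ldots,z_j)$ and the right factor has arguments $(z_j,\ldots,z_{d-1},y)$.

For such products, (\ref{phi}) gives $\phi_d(P\,z_j^c\,\tilde P)=\phi_j(P)\rho^{c-1}\phi_{d-j}(\tilde P)$ when $c\geq1$. Apply $\phi_d$ to (\ref{P}) and multiply on the right by $i_*$. Since $\rho=i_*i^*$, the result says that the operators $\phi_d(P_{d,n})i_*$ satisfy (\ref{B}). So (\ref{claim}) follows by induction on $d$ and descending induction on $n$.

By (\ref{ends}), $A_d^Y=i^*\phi_d(Poly_d)i_*$. The formula for $\tau_Y$ follows from $\tau_Y=W^Y1$ and $i_*1=\rho$.

(ii) Exchange $X$ with $Y$ and $i^*$ with $i_*$, and reverse the sign of the weights. The substitution $K_{n,m}\mapsto-K_{-n-1,-m-1}$ then exchanges (R1) with (R2) and (R3) with (R4). It replaces $A_e^X$ by $A^Y_{-e}$ and $A_e^Y$ by $A^X_{-e}$. The formula for $A_d^Y$ in (i) was derived only from these equations and (\ref{lim}), so the same derivation proves (ii). Q.E.D.

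\begin{cor}
Suppose that $Y$ is nef, and that $(c_1(X)-\rho)\cdot\beta\geq2$ for all $\beta\in G_0$ with $\rho\cdot\beta>0$. Then $A^Y_d(0)=i^*\phi_d(Poly_d)i_*$, with $A_e=A_e^X(0)$. For $X=M^k_{N+1}$, $Y=M_N^k$ and $N-k\geq2$, this is Theorem 1 of {\rm\cite{jin}}.
\end{cor}
{\it proof)} For $\tau=0$, the coefficient of $Q^\beta$ in $\phi_d(Poly_d)\rho$ has complex degree $1-(c_1(X)-\rho)\cdot\beta<0$. Hence $\tau_Y=0$.

For $X=M^k_{N+1}$, the class $\rho$ is the hyperplane class. Omitting the Novikov variable, we have by definition
\[
A_d^X\rho^{N-1-m}=L_m^{N+1,k,d}\rho^{N-m-(N+1-k)d}.
\]
Apply the formula to $i^*\rho^{N-2-n}$. The polynomial $Poly_d$ is invariant under $x\leftrightarrow y$, $z_j\leftrightarrow z_{d-j}$, so we may reverse each word in (\ref{phi}). Then $L_n^{N,k,d}$ is obtained from $Poly_d$ by replacing the monomial in (\ref{phi}) by
\[
\prod_{h=1}^lL^{N+1,k,\,j_h-j_{h-1}}_{n-c_0-\cdots-c_{h-1}+(N-k+1)j_{h-1}} .
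\]
This is the rule of \cite{jin}. Q.E.D.

\subsection{Curves of Negative Degree}

When both signs occur, the quadratic terms in (R1) and (R2) are essential.

\medskip
\noindent{\bf Example}\\
Let $X$ be the Hirzebruch surface $F_2$, let $Y$ be its $(-2)$-curve and $C$ a fibre, and take $\sigma=0$. Then $q=Q^C$ has weight $1$ and $s=Q^Y$ has weight $-2$. The input is the coefficient $\pi$ of $q$ in $W^X$ and the coefficient $\nu$ of $s$ in $W^Y$. For a divisor class $D$,
\[
\pi(1)=0,\quad\pi(D)=(D\cdot C)1,\quad\pi(pt)=C;\qquad\nu(1)=0,\quad\nu(pt)=1 .
\]
Note that $\nu\rho+\rho\nu=-2$. The recursion gives the following coefficients:
\begin{align*}
q:&\quad K_{1,0}=\pi,&&K_{0,-1}=\pi i_*,&&W_1^Y=1;\\
s:&\quad K_{-2,0}=\nu i^*,&&K_{-1,1}=-i^*,&&W_{-2}^X=-\rho .
\end{align*}
So $\tau_Y=q+\cdots$ and $\tau_X=-s\rho+\cdots$. The coefficient of $qs$ in $W^Y$ is zero by the string equation. For the coefficients of $qs$, (R2) gives $K_{-1,0}=\nu i^*\pi$, and then (R1) gives
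\[
W^X_{-1}=i_*\nu i^*\pi+\pi i_*\nu i^* .
\]
This operator comes entirely from the quadratic terms. It kills $1$ and sends $D$ to $D\cdot Y$. By the divisor equation it also sends $D$ to $\langle D,pt\rangle_{Y+C}-D\cdot C$. Hence
\[
\langle D,pt\rangle_{Y+C}=D\cdot(Y+C).
\]
This is the known value: $X$ deforms to ${\bf P}^1\times{\bf P}^1$, where $Y+C$ is the class of the second ruling.

\medskip
The constants of $Y$ of negative weight have to be part of the input. For a smooth rational curve $Y$ on a K3 surface $X$, all genus zero invariants of $X$ in non-zero classes vanish, while $\langle pt,pt\rangle^Y_{[Y]}=1$. So these constants are not given by any polynomial without constant term in those invariants of $X$.

\end{document}
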